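# A SHORT PROOF OF THE STRONG INVARIANCE PRINCIPLE FOR ASSOCIATED RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Balan's [*Ann. Probab.* **33** (2005) 823–840] strong invariance principle for associated random fields. The main tool is a coupling inequality: a countable associated family can be coupled with an independent one so that each variable moves, in mean, by at most three times the square root of its total covariance with the others. The rest of the proof consists of Lindeberg's replacement argument and a dyadic decomposition. Any power decay of the covariance coefficient is sufficient.

**1. Introduction.** A family of random variables is *associated* if any two coordinatewise nondecreasing functions of finitely many of its members have nonnegative covariance, whenever this covariance exists. Association is preserved when one takes nondecreasing functions of the members. It is also preserved when one adjoins variables that are independent of each other and of the family. Both facts are due to Esary, Proschan and Walkup (1967), and they are the only results on association that we take from the literature.

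For stationary associated fields, the central limit theorem (CLT) was proved by Newman (1980), and the weak invariance principle in arbitrary dimension by Bulinski and Keane (1996). Yu (1996) obtained an almost sure approximation by a Wiener process for sequences with exponentially decaying covariances. Balan (2005) extended it to fields.

Balan's proof uses the big and small blocks of Berkes and Morrow (1981), with a separate treatment of the region near the coordinate planes. It draws on earlier papers for a Berry–Esseen bound, a moment inequality and a maximal inequality. The block sums are made Gaussian by the quantile transform of Csörgő and Révész (1975). They are then made independent by a theorem of Berkes and Philipp (1979), which requires density estimates and a special enumeration of the blocks.

The same scheme was followed by Bulinski and Shashkin (2006), who simplified some steps and allowed a more general dependence condition, and by Cai (2011) for negatively associated fields. To our knowledge, power decay of the covariances was first treated by Shashkin (2007, 2008). We have not had access to these two texts, and we claim no priority for weakening the decay assumption. Recently Bonnerjee and Karmakar (2026) found sharp polynomial rates for fields that are functions of i.i.d. innovations, a representation which is not assumed here.

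The purpose of this paper is to replace the scheme above by one coupling inequality, Theorem 4.1, which makes all the block sums Gaussian and independent in a single step. There are no gaps between the blocks and no exceptional blocks. The CLT rate and the moment bound that we need are crude enough to be proved on the spot.

We now fix the notation. Let $\mathbf Z_+=\{1,2,\dots\}$. For a vector $i$ put $\|i\|=\max_s|i_s|$, $i_*=\min_s i_s$ and $[i]=\prod_s i_s$. Inequalities between vectors are coordinatewise. Let $(X_j)_{j\in\mathbf Z_+^d}$ be a centered, weakly stationary, associated field, and set
$$\rho(j-k)=E(X_jX_k)\ge0,\qquad u(n)=\sum_{i\in\mathbf Z^d:\,\|i\|\ge n}\rho(i),\qquad \sigma^2=u(0).$$
We assume $\rho(0)>0$ and $\sigma^2<\infty$. For a finite set $V$ write $S(V)=\sum_{j\in V}X_j$ and $\sigma^2(V)=ES^2(V)$, so that $\sigma^2(V)\le\sigma^2|V|$. Put $S_N=S((0,N])$. We consider the following conditions:

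(C1) $\sup_jE|X_j|^p<\infty$ for some $p>2$.

(C2) $u(n)=O(e^{-\lambda n})$ for some $\lambda>0$.

(C2′) $u(n)=O(n^{-\nu})$ for some $\nu>0$.

A *$d$-parameter Wiener process with variance $\sigma^2$* is a continuous centered Gaussian process on $[0,\infty)^d$ with $E(W_tW_{t'})=\sigma^2\prod_s\min(t_s,t'_s)$. For $\tau\in(0,1)$ let
$$G_\tau=\Big\{N\in\mathbf Z_+^d:\ N_s\ge\prod_{s'\ne s}N_{s'}^\tau\ \text{ for all }s\Big\}.$$

THEOREM 1.1. *Let $d\ge1$ and suppose that* (C1) *and* (C2′) *hold. Then there exist $\eta>0$ and, on an extension of the probability space, a $d$-parameter Wiener process $W$ with variance $\sigma^2$ such that*
$$S_N-W_N=O\big([N]^{1/2}N_*^{-\eta}(\log 2[N])^{d+1}\big)\quad\text{a.s.},\qquad N\in\mathbf Z_+^d.\tag{1}$$
*In particular, for every $\tau\in(0,1)$ and $\varepsilon=\eta\tau/2$,*
$$S_N-W_N=O([N]^{1/2-\varepsilon})\quad\text{a.s.},\qquad N\in G_\tau.\tag{2}$$

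Since (C2) implies (C2′), statement (2) contains Theorem 1.1 of Balan (2005). Here the same $W$ serves for all $\tau$. The exponent $\varepsilon$ depends on $\tau$, as it does in Balan's proof, and the remark at the end of Section 5 shows that it must.

Section 2 splits the error into two terms. Section 3 contains the estimates for a single sum, and Sections 4 and 5 bound the two terms. Two elementary lemmas are proved in the Appendix.

**2. Description of the method.** Decreasing $p$ and $\nu$ if necessary, we assume that $2<p\le3$ and $0<\nu<1$. Put
$$\gamma=\frac{\nu(p-2)}{8d},\qquad\theta=\frac{\gamma}{6d}.$$
The letter $C$ denotes constants that depend only on the law of the field and on $d,p,\nu$.

For $n\in\{0,1,\dots\}^d$ write $|n|=\sum_sn_s$ and
$$D_n=\{j\in\mathbf Z_+^d:\ 2^{n_s}\le j_s<2^{n_s+1}\text{ for all }s\}.$$
These rectangles partition $\mathbf Z_+^d$, and $|D_n|=2^{|n|}$. For $0\le l\le n$, let $\mathcal D_{n,l}$ be the partition of $D_n$ into $2^{|l|}$ congruent rectangles with sides $2^{n_s-l_s}$. Set
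$$h_n=\lfloor\theta n_*\rfloor,\qquad\mathcal B_n=\mathcal D_{n,(h_n,\dots,h_n)}.$$
The members of $\bigcup_n\mathcal B_n$ are called *blocks*. Thus $D_n$ consists of $2^{dh_n}$ blocks, whose sides are all at least $2^{n_*/2}$.

We identify a lattice point $j$ with the unit cube $\prod_s(j_s-1,j_s]$. If $W$ is a Wiener process, then $W(Q)$ denotes its increment over the rectangle $Q$. Put
$$\Delta(Q)=S(Q)-W(Q),\qquad M_n=\max_N|\Delta(D_n\cap(0,N])|.$$

A nonempty set $D_n\cap(0,N]$ is a rectangle with the same lower corner as $D_n$. Cut each of its sides according to the binary expansion of its length, largest power first. This splits it into disjoint rectangles, each belonging to some $\mathcal D_{n,l}$, with at most one for each $l$. The pieces with $\max_sl_s\le h_n$ are disjoint unions of blocks, and all the other pieces have $|l|>h_n$. Hence $M_n\le A_n+A_n'$, where
$$A_n=\sum_{B\in\mathcal B_n}|\Delta(B)|,\qquad A_n'=\sum_{l\le n,\ |l|>h_n}\ \max_{Q\in\mathcal D_{n,l}}|\Delta(Q)|.\tag{3}$$
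This is the usual dyadic decomposition behind maximal inequalities such as that of Móricz (1983).

We will construct $W$ so that $A_n$ is small. The triangle inequality in $L^1$ is enough for this, because $D_n$ contains few blocks. The term $A_n'$ is small for every choice of $W$, by a moment bound of some order $q>2$.

We measure the distance between distribution functions with finite means by the Kantorovich metric
$$\kappa(F,G)=\int_{\mathbf R}|F-G|\,dt=\int_0^1|F^{-1}-G^{-1}|\,du=\sup_\varphi\Big|\int\varphi\,dF-\int\varphi\,dG\Big|,\tag{4}$$
where $\varphi$ ranges over the 1-Lipschitz functions. The first two integrals both give the area between the graphs, and the last expression follows by integration by parts. A random variable appearing as an argument of $\kappa$ stands for its law, so that $\kappa(Y,Z)\le E|Y-Z|$.

**3. The sum over a finite set.** We start with two preliminary lemmas, proved in the Appendix. The first is a standard covariance inequality, of the kind introduced by Newman (1980), combined with Hoeffding's identity.

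LEMMA 3.1. *Let $(Y_1,\dots,Y_m,Y)$ be associated and square integrable, and put $r_j(t)=\operatorname{cov}(Y_j,\mathbf 1_{\{Y>t\}})$. Then $r_j\ge0$ and $\int r_j(t)\,dt=\operatorname{cov}(Y_j,Y)$. If $g:\mathbf R^m\to\mathbf R$ is $L$-Lipschitz in each coordinate, then*
$$|\operatorname{cov}(g(Y_1,\dots,Y_m),\mathbf 1_{\{Y>t\}})|\le L\sum_jr_j(t).$$

The second is the only place where (C2′) is used.

LEMMA 3.2. *There is a constant $C_0>0$ such that the following hold for every integer $b\ge1$.*

(a) *Every finite $V\subset\mathbf Z_+^d$ has a partition into sets $V_k$ with $|V_k|\le b^d$ and*
$$\sum_{k\ne k'}\operatorname{cov}(S(V_k),S(V_{k'}))\le C_0|V|b^{-\nu}.$$

(b) *If $B$ is a rectangle with shortest side $b$, then*
$$\sigma^2|B|-\sigma^2(B)=\sum_{j\in B}\ \sum_{k\in\mathbf Z^d\setminus B}\rho(k-j)\le C_0|B|b^{-\nu}.$$

In the next two lemmas, $V$ is any nonempty finite subset of $\mathbf Z_+^d$, $v=|V|$ and $T=S(V)/\sqrt v$. We let $Z$ be a centered normal variable with $EZ^2=ET^2\le\sigma^2$. We first apply the method of Lindeberg (1922).

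LEMMA 3.3. *If $f\in C^2(\mathbf R)$, $|f''|\le L$ and $f''$ is $L$-Lipschitz, then*
$$|Ef(T)-Ef(Z)|\le CLv^{-\gamma}.$$

PROOF. Apply Lemma 3.2(a) with $b=\lceil v^{(p-2)/(8d)}\rceil$, and put $Y_k=S(V_k)/\sqrt v$. Then
$$\Gamma:=\sum_{k\ne k'}\operatorname{cov}(Y_k,Y_{k'})\le Cv^{-\gamma}.$$
By Minkowski's inequality and (C1),
$$\sum_kE|Y_k|^p\le Cv^{-p/2}\sum_k|V_k|^p\le Cv^{1-p/2}b^{2d}\le Cv^{-(p-2)/4}\le Cv^{-\gamma}.$$

Let $Y_k^*$ have the law of $Y_k$, these copies being independent of each other and of the field. Put $R_k=\sum_{j<k}Y_j+\sum_{j>k}Y_j^*$. We have
$$f(R_k+Y_k)-f(R_k+Y_k^*)=\int f'(R_k+t)\big(\mathbf 1_{\{Y_k>t\}}-\mathbf 1_{\{Y_k^*>t\}}\big)\,dt.$$
Since $f'$ grows at most linearly, Fubini's theorem applies, and the expectation of the right side equals $\int\operatorname{cov}(f'(R_k+t),\mathbf 1_{\{Y_k>t\}})\,dt$. The pair $(R_k,Y_k)$ is associated. By Lemma 3.1, this integral is at most $L\sum_{j<k}\operatorname{cov}(Y_j,Y_k)$ in absolute value. Summing over $k$ gives
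$$\Big|Ef(T)-Ef\Big(\sum_kY_k^*\Big)\Big|\le L\Gamma/2.$$

Next replace the $Y_k^*$, one at a time, by independent centered normal variables $Z_k$ with the same variances. We have $E|Z_k|^p\le CE|Y_k|^p$ and
$$|f(x+y)-f(x)-f'(x)y-\tfrac12f''(x)y^2|\le L\min(y^2,|y|^3)\le L|y|^p.$$
Hence the replacements change the expectation by at most $CL\sum_kE|Y_k|^p$ in total.

Finally, $\sum_kZ_k$ has variance $EZ^2-\Gamma$. Adding an independent $N(0,\Gamma)$ variable produces the law of $Z$ and changes the expectation by at most $L\Gamma/2$. $\square$

Two choices of $f$ give the two estimates that we need.

LEMMA 3.4. (a) $\kappa(T,Z)\le Cv^{-\gamma/3}$.

(b) *There is $q\in(2,p)$, not depending on $V$, such that $E|T|^q\le C$.*

PROOF. (a) Let $\varphi$ be 1-Lipschitz and $0<\delta\le1$. Put $f(x)=E\varphi(x+\delta\xi)$, where $\xi$ is standard normal. Then $|f-\varphi|\le\delta$ and
$$f''(x)=\delta^{-1}E[\xi\,\varphi'(x+\delta\xi)],\qquad f'''(x)=\delta^{-2}E[(\xi^2-1)\varphi'(x+\delta\xi)].$$
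Lemma 3.3 with $L=2\delta^{-2}$ gives $\kappa(T,Z)\le2\delta+C\delta^{-2}v^{-\gamma}$. Take $\delta=v^{-\gamma/3}$.

(b) Let $2<q<p$ and $K\ge1$. Define $f$ by
$$f(0)=f'(0)=0,\qquad f''(x)=\min(1+|x|,K)^{q-2}.$$
Lemma 3.3 applies with $L=K^{q-2}$. Also $0\le f(x)\le x^2(1+|x|)$, so $Ef(Z)\le C$. For $|x|\le K$ we have $f''(x)\ge|x|^{q-2}$, and therefore $f(x)\ge|x|^q/6$. It follows that
$$|x|^q\le6f(x)+K^{q-p}|x|^p\qquad\text{for all }x.$$
Minkowski's inequality gives $E|T|^p\le Cv^{p/2}$, so
$$E|T|^q\le C\big(1+K^{q-2}v^{-\gamma}+K^{q-p}v^{p/2}\big).$$
Take $K=v^{p/(2(p-q))}$, with $q$ so close to $2$ that $p(q-2)\le2\gamma(p-q)$. Each term in parentheses is then at most $1$. $\square$

**4. The coupling theorem.** We use the conditional quantile transform, which goes back to Rosenblatt (1952). Its $L^1$ error was used for strong approximation by Dedecker and Prieur (2004); see also Merlevède and Rio (2012). As in Yu (1996) and Balan (2005), we first add Gaussian noise. Here the noise turns every bounded function of the conditioning variables into a Lipschitz function, to which Lemma 3.1 applies. We also condition each variable only on variables that carry at least as much noise. We have not found the resulting inequality in the literature.

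THEOREM 4.1. *Let $(Y_k)_{k\in I}$ be a countable associated family of square integrable variables. Suppose that the numbers $c_k\in(0,\infty)$ satisfy*
$$\sum_{j\ne k}\operatorname{cov}(Y_j,Y_k)\le c_k,\qquad k\in I.$$
*Let $F_k$ be distribution functions with finite means. Then, on an extension of the probability space, there are independent variables $Z_k$ with distribution functions $F_k$ such that*
$$E|Y_k-Z_k|\le3\sqrt{c_k}+\kappa(Y_k,F_k),\qquad k\in I.$$

PROOF. Adjoin independent standard normal variables $\xi_k$, independent of the family, and put $\tilde Y_k=Y_k+\sqrt{c_k}\,\xi_k$. Choose a total order $\prec$ on $I$ such that
$$j\prec k\quad\Longrightarrow\quad c_j\ge c_k,$$
breaking ties by a fixed enumeration. This need not be a well-ordering. Let $\mathcal F_k=\sigma(\tilde Y_j:j\prec k)$, and let $H_k$ be the conditional distribution function of $\tilde Y_k$ given $\mathcal F_k$.

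Since $\xi_k$ is independent of $(Y_k,\mathcal F_k)$, the function $H_k$ is a convolution with a normal law. It is therefore continuous and strictly increasing. Consequently $U_k=H_k(\tilde Y_k)$ is uniform on $(0,1)$ and independent of $\mathcal F_k$. For $j\prec k$, the variable $U_j$ is $\mathcal F_k$-measurable. Listing any finite set of indices in increasing order, we see that the $U_k$ are independent.

Put $Z_k=F_k^{-1}(U_k)$. We have $\tilde Y_k=H_k^{-1}(U_k)$, and $EH_k$ is the distribution function of $\tilde Y_k$. So (4) gives
$$E|\tilde Y_k-Z_k|=E\,\kappa(H_k,F_k)\le\int E|H_k(t)-EH_k(t)|\,dt+\kappa(\tilde Y_k,F_k).$$
Replacing $\tilde Y_k$ by $Y_k$ on the left and in the last term costs at most $\sqrt{c_k}$ each time. It remains to show that
$$\int E|H_k(t)-EH_k(t)|\,dt\le\sqrt{c_k}.\tag{5}$$

Fix $t$. Then
$$E|H_k(t)-EH_k(t)|=\sup_\zeta|\operatorname{cov}(\zeta,\mathbf 1_{\{\tilde Y_k>t\}})|,$$
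where $\zeta$ ranges over the $\mathcal F_k$-measurable variables with $|\zeta|\le1$. By martingale convergence it is enough to consider $\zeta=\psi((\tilde Y_j)_{j\in J})$, where $J\subseteq\{j:j\prec k\}$ is finite and $\psi$ is a Borel function with $|\psi|\le1$.

Integrating out $(\xi_j)_{j\in J}$ leaves the covariance unchanged and replaces $\zeta$ by $g((Y_j)_{j\in J})$, where
$$g(y)=E\,\psi\big((y_j+\sqrt{c_j}\,\xi_j)_{j\in J}\big).$$
Differentiating the normal density gives
$$|\partial_jg|\le c_j^{-1/2}E|\xi_j|\le c_k^{-1/2},\qquad j\in J,$$
by the choice of the order. The family $((Y_j)_{j\in J},\tilde Y_k)$ is associated, so Lemma 3.1 yields
$$E|H_k(t)-EH_k(t)|\le c_k^{-1/2}\sum_{j\ne k}\operatorname{cov}(Y_j,\mathbf 1_{\{\tilde Y_k>t\}}).$$
Here we have enlarged the sum, all of whose terms are nonnegative. By the same lemma, the integral of the right side over $t$ is
$$c_k^{-1/2}\sum_{j\ne k}\operatorname{cov}(Y_j,Y_k)\le\sqrt{c_k}.$$
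This proves (5). $\square$

We now construct the Wiener process and bound the first term in (3).

LEMMA 4.2. *On an extension of the probability space there is a $d$-parameter Wiener process $W$ with variance $\sigma^2$ such that, for all $n$,*
$$EA_n\le C\,2^{|n|/2-\gamma n_*/12}.$$

PROOF. The sums $S(B)$ over all the blocks form an associated family. For a block $B$ with shortest side $b$, put $c_B=C_0|B|b^{-\nu}$, and let $F_B$ be the $N(0,\sigma^2|B|)$ distribution function. By Lemma 3.2(b), the hypothesis of Theorem 4.1 holds, and
$$0\le\sigma|B|^{1/2}-\sigma(B)\le\sqrt{c_B}.$$
The distance $\kappa$ between two centered normal laws is at most the difference of their standard deviations. So Lemma 3.4(a) gives
$$\kappa(S(B),F_B)\le C|B|^{1/2-\gamma/3}+\sqrt{c_B}.$$
Since $|B|\ge b$ and $\gamma/3\le\nu/2$, Theorem 4.1 provides independent variables $Z_B\sim N(0,\sigma^2|B|)$ with
$$E|S(B)-Z_B|\le C|B|^{1/2}b^{-\gamma/3}.\tag{6}$$

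We fill in the process by the usual bridge construction. Adjoin a Wiener process $W'$ with variance $\sigma^2$, independent of everything so far. Put
$$W_t=\Big(W'_t-\sum_B\frac{|B\cap(0,t]|}{|B|}\,W'(B)\Big)+\sum_B\frac{|B\cap(0,t]|}{|B|}\,Z_B,$$
where $|\cdot|$ is volume and the sums are locally finite. The Gaussian process in parentheses is uncorrelated with every $W'(B)$, and hence independent of $(W'(B))_B$. The latter family has the same law as $(Z_B)_B$. Therefore $W$ has the law of $W'$. By construction, $W(B)=Z_B$ for every block $B$.

Finally, sum (6) over the $2^{dh_n}$ blocks of $D_n$. Each has volume $2^{|n|-dh_n}$ and $b\ge2^{n_*/2}$, so
$$EA_n\le C\,2^{|n|/2+dh_n/2-\gamma n_*/6}.$$
The lemma follows because $dh_n/2\le\gamma n_*/12$. $\square$

**5. The remaining terms.** Let $q$ be as in Lemma 3.4(b), and put
$$\beta=\frac12-\frac1q,\qquad\eta=\frac{\beta\theta}{2}.$$
Note that $0<\eta\le\gamma/12<1/2$.

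LEMMA 5.1. *For all $n$ we have $EA_n'\le C\,2^{|n|/2-\eta n_*}$.*

PROOF. By Lemma 3.4(b) and the normality of $W(Q)$, we have $E|\Delta(Q)|^q\le C|Q|^{q/2}$ for every rectangle $Q$. Hence
$$E\max_{Q\in\mathcal D_{n,l}}|\Delta(Q)|\le\Big(\sum_{Q\in\mathcal D_{n,l}}E|\Delta(Q)|^q\Big)^{1/q}\le C\,2^{|l|/q}\,2^{(|n|-|l|)/2}=C\,2^{|n|/2-\beta|l|}.$$
If $|l|>h_n$, then $|l|>\theta n_*$, and so $2^{-\beta|l|}\le2^{-\eta n_*}2^{-\beta|l|/2}$. The last factor is summable over $l\ge0$. $\square$

PROOF OF THEOREM 1.1. Let $W$ be the process of Lemma 4.2. By (3) and Lemmas 4.2 and 5.1,
$$EM_n\le C\,2^{|n|/2-\eta n_*}.$$
Put $\bar M_m=\sum_{n\le m}M_n$. If $N\in D_m$, then $(0,N]$ meets only the rectangles $D_n$ with $n\le m$, so $|S_N-W_N|\le\bar M_m$. For $n\le m$ we have $n_*\ge m_*-|m-n|$. Thus
$$E\bar M_m\le C\,2^{|m|/2-\eta m_*}\sum_{n\le m}2^{-(1/2-\eta)|m-n|}\le C\,2^{|m|/2-\eta m_*}.$$
Consequently the random variable
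$$\Lambda=\sum_m\frac{\bar M_m}{(1+|m|)^{d+1}\,2^{|m|/2-\eta m_*}}$$
has finite mean, and so it is finite a.s. For $N\in D_m$ we have $2^{|m|}\le[N]$ and $2^{m_*}>N_*/2$. Therefore
$$|S_N-W_N|\le C\Lambda\,[N]^{1/2}N_*^{-\eta}(\log2[N])^{d+1}\qquad\text{for all }N,$$
which is (1).

If $N\in G_\tau$, then $N_s\ge([N]/N_s)^\tau$ for every $s$, that is, $N_*\ge[N]^{\tau/(1+\tau)}$. Since $\tau/(1+\tau)>\tau/2$, the logarithm is absorbed and (2) follows. $\square$

REMARK. The linear dependence of $\varepsilon$ on $\tau$ cannot be improved in order. We adapt an example of Bonnerjee and Karmakar (2026). Let $d=2$ and $X_j=\xi_j+\xi_{j+(0,1)}$, where the $\xi_j$ are independent standard normal variables. This field is associated and satisfies (C1) and (C2), with $\sigma^2=4$.

For large $k$, the points $N=(k,\lceil k^\tau\rceil)$ and $N'=N+(0,1)$ belong to $G_\tau$. Moreover,
$$k^{-1/2}(S_{N'}-S_N)\sim N(0,2),\qquad k^{-1/2}(W_{N'}-W_N)\sim N(0,4).$$
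The difference of these two variables cannot tend to $0$ a.s., whatever the coupling. Hence (2) forces $(1+\tau)(1/2-\varepsilon)\ge1/2$, that is, $\varepsilon\le\tau/(2+2\tau)$.

## APPENDIX

PROOF OF LEMMA 3.1. Association gives $r_j\ge0$. To obtain $\int r_j\,dt=\operatorname{cov}(Y_j,Y)$, multiply the identity
$$Y=\int(\mathbf 1_{\{Y>t\}}-\mathbf 1_{\{0>t\}})\,dt$$
by $Y_j-EY_j$ and apply Fubini's theorem. Finally, both functions $L\sum_jy_j\pm g(y)$ are coordinatewise nondecreasing. Evaluated at $(Y_1,\dots,Y_m)$, they therefore have nonnegative covariance with $\mathbf 1_{\{Y>t\}}$. This is the asserted inequality. $\square$

PROOF OF LEMMA 3.2. Put $\pi(i)=\min(1,d\|i\|/b)$. By (C2′) and $\nu<1$,
$$\sum_i\rho(i)\pi(i)\le\frac db\sum_i\rho(i)\min(b,\|i\|)=\frac db\sum_{n=1}^bu(n)\le C_0b^{-\nu}.$$

(a) Tile $\mathbf Z^d$ by a grid of cubes of side $b$, shifted by a uniformly chosen element of $\{0,\dots,b-1\}^d$. Let the $V_k$ be the nonempty intersections of $V$ with these cubes. Two points $j$ and $j+i$ fall in different cubes with probability at most $\pi(i)$. The mean over the shifts of the sum in (a) is thus at most $|V|\sum_i\rho(i)\pi(i)$, and some shift achieves this bound.

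(b) The equality follows from $\sigma^2=\sum_{k\in\mathbf Z^d}\rho(k-j)$. For each $i$, at most $|B|\pi(i)$ points $j\in B$ satisfy $j+i\notin B$. So the double sum is at most $|B|\sum_i\rho(i)\pi(i)$. $\square$
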